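\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Kon}{\mathcal{K}_o^n}
\newcommand{\Ken}{\mathcal{K}_e^n}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\lin}{\mathrm{lin}\,}
\newcommand{\St}{\mathrm{St}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dA}{\widetilde{\mathrm{A}}}
\newcommand{\dC}{\widetilde{\mathrm{C}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The even affine dual Minkowski problem]{Subspace concentration and the even affine dual Minkowski problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the subspace concentration condition characterizes the affine dual curvature measures of symmetric convex bodies. We also characterize their centro-section measures of every integer index $1\le q<n$, and we settle the uniqueness question in the affine hyperplane case.
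\end{abstract}
\maketitle

\section{Introduction}

A convex body is a compact convex subset of $\R^n$, $n\ge2$, with interior points. We write $\Kon$ for the family of convex bodies containing the origin in the interior, and $\Ken$ for the subfamily of symmetric ones, $K=-K$. The inner product, norm, unit ball and unit sphere are $\langle\cdot,\cdot\rangle$, $|\cdot|$, $B_n$ and $S^{n-1}$. Further, $\mathcal H^k$ is the $k$-dimensional Hausdorff measure and $\vol_k$ the $k$-dimensional volume, whose index is dropped for the ambient dimension. The Grassmannian $G(n,m)$ carries its invariant probability measure, and a subspace $L$ is called proper if $0<\dim L<n$.

The basic functionals of the dual Brunn-Minkowski theory are moments of the volumes of central sections,
\[
 \Psi_{m,q}(K)=\int_{G(n,m)}\vol_m(K\cap\xi)^q\dd\xi,\qquad m\in\{1,\dots,n-1\},\quad q>0 .
\]
Up to normalization, $q=1$ gives the dual quermassintegrals and $q=n$ gives Lutwak's dual affine quermassintegrals. The latter owe their name to Grinberg's theorem \cite{Grinberg} that
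\begin{equation}\label{eq:grinberg}
 \Psi_{m,n}(TK)=|\det T|^m\,\Psi_{m,n}(K),\qquad T\in\mathrm{GL}(n).
\end{equation}
For instance, $\vol(B_n)\Psi_{n-1,n}(K)$ is the volume of the intersection body $\mathrm IK$, the star body whose radius in direction $u$ is $\vol_{n-1}(K\cap u^\perp)$.

Huang, Lutwak, Yang and Zhang \cite{HLYZ} found the differentials of the dual quermassintegrals, the dual curvature measures $\dC_q(K,\cdot)$. The differentials of all the functionals $\Psi_{m,q}$ were determined by Cai, Leng, Wu and Xi \cite{CLWX1,CLWX2}. They are the \emph{centro-section measures}, given for $K\in\Kon$ and Borel sets $\eta\subseteq S^{n-1}$ by
\begin{equation}\label{eq:def}
 \dA_{m,q}(K,\eta)=\int_{G(n,m)}\vol_m(K\cap\xi)^{q-1}\int_{\xi\cap\alpha_K^*(\eta)}\rho_K(u)^m\dd\mathcal H^{m-1}(u)\dd\xi .
\end{equation}
Here $\rho_K$ is the radial function, and $\alpha_K^*(\eta)$ consists of those $u\in S^{n-1}$ for which $K$ has an outer normal in $\eta$ at $\rho_K(u)u$. The total mass is $m\Psi_{m,q}(K)$. The most prominent members of this family are the \emph{affine dual curvature measures} $\dA_{m,n}(K,\cdot)$. Like the cone-volume measure $\dC_n(K,\cdot)$, and unlike the other dual curvature measures, they are compatible with the action of $\mathrm{SL}(n)$. Their Minkowski problem was posed in \cite{CLWX1}, and we are concerned with its symmetric case.

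\smallskip
\begin{center}
\begin{minipage}{0.93\textwidth}
\emph{The even affine dual Minkowski problem.} Let $1\le m\le n-1$. Which even Borel measures on $S^{n-1}$ are of the form $\dA_{m,n}(K,\cdot)$ with $K\in\Ken$?
\end{minipage}
\end{center}
\smallskip

For $K\in\Ken$, the measure $\dA_{1,q}(K,\cdot)$ is a multiple of $\dC_q(K,\cdot)$. Hence $m=1$ is the even logarithmic Minkowski problem, solved by B\"or\"oczky, Lutwak, Yang and Zhang. Their \emph{subspace concentration condition} for a measure $\mu$ demands that
\begin{equation}\label{eq:scc}
 \frac{\mu(S^{n-1}\cap L)}{\mu(S^{n-1})}\le\frac{\dim L}{n}
\end{equation}
for all proper subspaces $L$, with equality only if $\mu$ is concentrated on $L\cup L'$ for some complement $L'$ of $L$.

\begin{theorem}[\cite{BLYZ}]
Among the non-zero, finite, even Borel measures on $S^{n-1}$, the cone-volume measures of bodies in $\Ken$ are exactly those satisfying the subspace concentration condition.
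\end{theorem}

For the dual curvature measures with $0<q<n$, the corresponding condition is that the quotient in \eqref{eq:scc} be less than $\min\{\dim L/q,1\}$. Its necessity is due to B\"or\"oczky, Henk and Pollehn \cite{BHP}, and its sufficiency was established in \cite{HLYZ,Zhao,BLYZZ}. This covers the centro-section measures with $m=1$ or $q=1$. For the other parameters the following sufficient conditions are known; see also You \cite{You} for a weighted version.

\begin{theorem}[\cite{CLWX1,CLWX2}]\label{thm:known}
Let $0<q\le n$, and let $\mu$ be a non-zero, finite, even Borel measure on $S^{n-1}$. If \eqref{eq:scc} is strict for all proper subspaces, then $\mu=\dA_{m,q}(K,\cdot)$ for some $K\in\Ken$. For $m=n-1$ and $k=\dim L$, the bound $k/n$ may be replaced by $(qk-\max\{k+q-n,0\})/(q(n-1))$.
\end{theorem}

To our knowledge, no matching necessary condition has been found in the affine case for any $m\ge2$. The difficulty is that \eqref{eq:def} is a dual curvature measure with a weight which depends non-locally on $K$. For $m=n-1$ this weight is the radial function of the convex body $\mathrm{I}(\mathrm{I}K)$, and \cite[Remark 4.1]{BHP} yields the bound $\dim L/(n-1)$, which is larger than that in \eqref{eq:scc}. The preprint \cite{JZ} asserts that no bound of this kind is needed if non-symmetric bodies in $\Kon$ are admitted; see, however, Remark \ref{rem:box}.

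Our main result solves the problem for all $m$.

\begin{theorem}\label{thm:main}
Let $1\le m\le n-1$, and let $\mu$ be a non-zero, finite, even Borel measure on $S^{n-1}$. There exists $K\in\Ken$ with $\dA_{m,n}(K,\cdot)=\mu$ if and only if $\mu$ satisfies the subspace concentration condition.
\end{theorem}

Thus the answer does not depend on $m$. Below the affine index it does. For $k\in\{0,\dots,n\}$ let
\begin{equation}\label{eq:beta}
 \beta_k=\min\bigl\{(k-j)(m-j)+qj:\ j\in\mathbb Z,\ \max\{0,k+m-n\}\le j\le\min\{k,m\}\bigr\},
\end{equation}
so that $\beta_0=0$ and $\beta_n=mq$.

\begin{theorem}\label{thm:centro}
Let $1\le m\le n-1$ and $0<q<n$, and let $\mu$ be a non-zero, finite, even Borel measure on $S^{n-1}$. If
\begin{equation}\label{eq:mass}
 \frac{\mu(S^{n-1}\cap L)}{\mu(S^{n-1})}<\frac{\beta_{\dim L}}{mq}
\end{equation}
for all proper subspaces $L$, then $\mu=\dA_{m,q}(K,\cdot)$ for some $K\in\Ken$. If $q$ is an integer, this condition is also necessary.
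\end{theorem}

For $m=1$ we recover the bound $\min\{k/q,1\}$, and for $m=n-1$ the refined bound of Theorem \ref{thm:known}. In between, the sufficiency part improves on that theorem as well. For example, if $n=4$ and $m=q=2$, the exact bounds for $k=1,2,3$ are $\frac12,\frac34,1$ instead of $\frac14,\frac12,\frac34$. We do not settle the necessity of \eqref{eq:mass} for non-integer $q$ and $m\ge2$.

Finally we turn to uniqueness. The logarithmic combination of $K_0,K_1\in\Ken$ is
\[
 K_\lambda=\{x\in\R^n:\langle x,v\rangle\le h_{K_0}(v)^{1-\lambda}h_{K_1}(v)^{\lambda}\text{ for all }v\ne0\},\qquad\lambda\in[0,1],
\]
where $h_K$ is the support function. We say that $K_0,K_1$ have \emph{dilated direct summands} if $K_0=D_1+\dots+D_p$ and $K_1=c_1D_1+\dots+c_pD_p$, where $p\ge1$, $c_i>0$, and the $D_i$ are symmetric compact convex sets with $\R^n=\bigoplus_i\lin D_i$.

\begin{theorem}\label{thm:unique}
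Let $K_0,K_1\in\Ken$ and $0<\lambda<1$. Then
\begin{equation}\label{eq:logI}
 \vol(\mathrm IK_\lambda)\ge\vol(\mathrm IK_0)^{1-\lambda}\,\vol(\mathrm IK_1)^{\lambda},
\end{equation}
with equality if and only if $K_0,K_1$ have dilated direct summands. Moreover, $\dA_{n-1,n}(K_0,\cdot)=\dA_{n-1,n}(K_1,\cdot)$ if and only if $K_0,K_1$ have dilated direct summands and equal volumes.
\end{theorem}

This theorem uses the logarithmic Brunn-Minkowski inequality and its equality cases from the recent preprints \cite{OpenAI,LSX}. Theorems \ref{thm:main} and \ref{thm:centro} are independent of them. Uniqueness for $2\le m\le n-2$ is left open.

The key to necessity is the idea of \cite{BHP} that a section of a symmetric body contains a convex combination of a more distant parallel section and its reflection. We apply it not to $K$, but to convex bodies of matrices built from $K$. After the preliminaries in Section 2, these bodies are introduced in Section 3. Sections 4 and 5 treat necessity and sufficiency, and Theorem \ref{thm:unique} is proved in Section 6.

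\section{Preliminaries}

Our reference for convex geometry, including the Brunn-Minkowski and Pr\'ekopa-Leindler inequalities, is Schneider \cite{Schneider}. When $m$ and $q$ are fixed, we write $\Psi$ and $\dA$ without indices. The letters $c$ and $C$ stand for positive constants which do not depend on the convex body and may change from line to line. The orthogonal projection of $K$ onto $L$ is $K|L$.

Let $K\in\Kon$, $h_K(v)=\max_{x\in K}\langle x,v\rangle$ and $\rho_K(u)=\max\{t:tu\in K\}$. For almost all $u\in S^{n-1}$ the outer unit normal $\alpha_K(u)$ at $\rho_K(u)u$ is unique. By rotation invariance,
\[
 \int_{G(n,m)}\int_{S^{n-1}\cap\xi}g\dd\mathcal H^{m-1}\dd\xi=c\int_{S^{n-1}}g\dd\mathcal H^{n-1}
\]
for measurable $g\ge0$. Hence $\dA(K,\cdot)$ is the image under $\alpha_K$ of a measure whose density lies between two positive numbers. It is homogeneous of degree $mq$ in $K$, and it is even for $K\in\Ken$.

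We need two derivatives of $\Psi$. The first one is known from \cite{CLWX1,CLWX2}.

\begin{lemma}\label{lem:var}
Let $K\in\Kon$ and $q>0$.
\begin{enumerate}
\item[(i)] Let $f$ be continuous on $S^{n-1}$, let $\Omega\subseteq S^{n-1}$ be closed, and put $K_t=\{x:\langle x,v\rangle\le h_K(v)e^{tf(v)}\text{ for all }v\in\Omega\}$. If $K_0=K$, then
\[
 \frac{\mathrm d}{\mathrm dt}\Big|_{t=0}\Psi(K_t)=q\int_{S^{n-1}}f\dd\dA(K,\cdot).
\]
\item[(ii)] Let $L$ be a proper subspace and $K[s]=K\cap(sK+L^\perp)$, $0<s\le1$. Then
\[
 \lim_{s\uparrow1}\frac{\Psi(K)-\Psi(K[s])}{1-s}=q\,\dA(K,S^{n-1}\cap L).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (i) we have $\rho_{K_t}(u)^{-1}=\max_{v\in\Omega}\langle u,v\rangle e^{-tf(v)}/h_K(v)$. At $t=0$ every maximizer is an outer normal at $\rho_K(u)u$, so it is unique for almost all $u$. For these $u$, the derivative of $\log\rho_{K_t}(u)$ at $0$ is $f(\alpha_K(u))$.

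In (ii) we have $\rho_{K[s]}=\min\{\rho_K,s\rho_{K+L^\perp}\}$. Here $\rho_K\le\rho_{K+L^\perp}\le\infty$, and the first inequality is an equality precisely on $\alpha_K^*(S^{n-1}\cap L)$. So the left derivative of $\log\rho_{K[s]}$ at $s=1$ is the indicator function of this set.

In both cases the difference quotients are uniformly bounded near the point considered. The assertions follow by dominated convergence, since $\vol_m(K\cap\xi)=\frac1m\int_{S^{n-1}\cap\xi}\rho_K^m\dd\mathcal H^{m-1}$.
\end{proof}

The following extension of Anderson's theorem \cite{Anderson} is the main tool of B\"or\"oczky, Henk and Pollehn.

\begin{lemma}[{\cite[Lemma 3.1]{BHP}}]\label{lem:BHP}
Let $f:\R^N\to[0,\infty)$ be even with closed convex superlevel sets, let $D\subset\R^N$ be compact and convex, and let $\lambda\in[0,1]$. Then
\[
 \int_{\lambda D+(1-\lambda)(-D)}f(x)\dd x\ge\int_Df(x)\dd x .
\]
\end{lemma}

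Spaces of matrices carry the Hilbert-Schmidt norm $|\cdot|$ and Lebesgue measure. For $l\le N$, let $\St(N,l)$ be the set of $N\times l$ matrices with orthonormal columns, with its invariant probability measure. The linear Blaschke-Petkantschin formula \cite[Theorem 7.2.1]{SW} says that, for measurable $F\ge0$,
\begin{equation}\label{eq:BP}
 \int_{\R^{N\times l}}F(X)\dd X=c\int_{\St(N,l)}\int_{\R^{l\times l}}F(VR)\,|\det R|^{N-l}\dd R\dd V .
\end{equation}

\section{Moments of sections as integrals over matrices}

In this section and the next, $q\in\{1,\dots,n\}$ and
\[
 l=\min\{m,q\},\qquad r=n-\max\{m,q\}.
\]
Thus $r=0$ exactly in the affine case. For $U\in\St(q,l)$, let $u_1,\dots,u_q\in\R^l$ be the columns of $U^{\mathsf T}$, and put
\[
 K_U=\{X\in\R^{n\times l}:Xu_1,\dots,Xu_q\in K\}.
\]
Since the $u_i$ span $\R^l$, this is a convex body for $K\in\Kon$, and it is symmetric if $K$ is.

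The next lemma rests on describing a matrix of given rank by its row space instead of its column space. For $q=n$ it is a linear relative of Drury's identity for the $k$-plane transform \cite{Drury}, which Christ \cite{Christ} combined with rearrangements. For the volume of the intersection body, rows and columns are exchanged in a similar way by Milman, Shabelman and Yehudayoff \cite{MSY} in their study of continuous Steiner symmetrization.

\begin{lemma}\label{lem:matrix}
For all $K\in\Kon$,
\begin{equation}\label{eq:matrix}
 \Psi(K)=c\int_{\St(q,l)}\int_{\R^{l\times r}}\int_{K_U}e^{-|XM|^2/2}\dd X\dd M\dd U .
\end{equation}
For $q=n$ this is to be read as $\Psi(K)=c\int_{\St(n,m)}\vol(K_U)\dd U$.
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator function of the set of $n\times q$ matrices with all columns in $K$. Then
\[
 \Psi(K)=\int_{\St(n,m)}\int_{\R^{m\times q}}\chi(VZ)\dd Z\dd V .
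\]
If $q\ge m$, we apply \eqref{eq:BP} first to $Z^{\mathsf T}$ and then, backwards, to $X=VR$. This gives
\begin{align}
 \Psi(K)&=c\int_{\St(q,m)}\int_{\St(n,m)}\int_{\R^{m\times m}}\chi(VRU^{\mathsf T})\,|\det R|^{q-m}\dd R\dd V\dd U\notag\\
 &=c\int_{\St(q,l)}\int_{\R^{n\times l}}\chi(XU^{\mathsf T})\det(X^{\mathsf T}X)^{-r/2}\dd X\dd U.\label{eq:det}
\end{align}
If $q<m$, we apply \eqref{eq:BP} to $Z=V'R$, $V'\in\St(m,q)$, which produces the factor $|\det R|^{m-q}$. As $VV'$ is uniformly distributed on $\St(n,q)$, a second application gives $\Psi(K)=c\int\chi(X)\det(X^{\mathsf T}X)^{-r/2}\dd X$. Now $U$ is an orthogonal matrix, so \eqref{eq:det} holds again.

It remains to note that $\chi(XU^{\mathsf T})$ is the indicator function of $K_U$, and that $\int_{\R^{l\times r}}e^{-|XM|^2/2}\dd M=(2\pi)^{lr/2}\det(X^{\mathsf T}X)^{-r/2}$ for $X$ of rank $l$.
\end{proof}

Now fix $K\in\Ken$ and a proper subspace $L$ of dimension $k$. We always split $X=Y+W$, where the columns of $Y$ lie in $L$ and those of $W$ in $L^\perp$. Then $|XM|^2=|YM|^2+|WM|^2$. We put
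\[
 K_U(Y)=\{W:Y+W\in K_U\},\qquad P_U=\{Y:K_U(Y)\neq\emptyset\}.
\]
Let $T_s$ be the linear map which multiplies $L$ by $s$ and fixes $L^\perp$. The next lemma compares cutting $K$ by a cylinder with compressing $K$ into that cylinder.

\begin{lemma}\label{lem:compare}
For $0<s\le1$ we have $\Psi(K[s])\ge\Psi(T_sK)$.
\end{lemma}

\begin{proof}
Fix $U$ and $M$. By definition,
\[
 (T_sK)_U=\{sY+W:Y\in P_U,\ W\in K_U(Y)\}.
\]
If $Y\in P_U$, then $Yu_i\in K|L$ for all $i$, and therefore
\begin{equation}\label{eq:inclusion}
 (K[s])_U\supseteq\{sY+W:Y\in P_U,\ W\in K_U(sY)\}.
\end{equation}
Since $K_U$ is convex and $K_U(-Y)=-K_U(Y)$, we have
\[
 K_U(sY)\supseteq\frac{1+s}2K_U(Y)+\frac{1-s}2\bigl(-K_U(Y)\bigr),\qquad Y\in P_U.
\]
Hence Lemma \ref{lem:BHP} yields
\[
 \int_{K_U(sY)}e^{-|WM|^2/2}\dd W\ge\int_{K_U(Y)}e^{-|WM|^2/2}\dd W .
\]
Multiply by $s^{kl}e^{-s^2|YM|^2/2}$, integrate over $Y\in P_U$, $M$ and $U$, and use \eqref{eq:matrix}.
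\end{proof}

For $q<n$ we also have to control how $\Psi(T_sK)$ depends on $s$. Divided by $\Psi(K)$, the right hand side of \eqref{eq:matrix} defines a probability measure on the triples $(U,M,X)$. We denote its expectation by $\E$. Given $U$ and $X$, the matrix $XM$ is a standard Gaussian vector in a space of dimension $lr$. So $\E|XM|^2=lr$, and all second moments below are finite.

\begin{lemma}\label{lem:energy}
Let $q<n$ and $d=k-|m-q|$. For every integer $0\le i\le\min\{l,r\}$,
\[
 \E|YM|^2>i(d-i).
\]
\end{lemma}

\begin{proof}
The case $i=0$ is clear, since $YM\ne0$ almost surely. Let $i\ge1$ and $p=\min\{l,r\}$. Almost every $M$ has a singular value decomposition $M=\sum_{j=1}^p\sigma_jv_jw_j^{\mathsf T}$ with $\sigma_1>\dots>\sigma_p>0$. Let $M_1$ be the sum of the first $i$ terms and $M_2=M-M_1$. Then
\[
 |X(tM_1+M_2)|^2=t^2|XM_1|^2+|XM_2|^2
\]
for all $X$ and $t$. We claim that
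\begin{equation}\label{eq:two}
 \E|XM_1|^2\ge i(l+r-i)\qquad\text{and}\qquad\E|WM_1|^2<i(n-k).
\end{equation}
This implies the lemma, because $|YM|^2\ge|YM_1|^2=|XM_1|^2-|WM_1|^2$ and $l+r-n+k=d$.

In singular value coordinates, Lebesgue measure on $\R^{l\times r}$ is the product of the invariant measures for the two frames and of
\[
 c\prod_j\sigma_j^{|l-r|}\prod_{j<j'}(\sigma_j^2-\sigma_{j'}^2)\dd\sigma_1\cdots\mathrm d\sigma_p
\]
(see, e.g., \cite{ER}). Hence, for $t>1$, the injective map $M\mapsto tM_1+M_2$ has Jacobian at least $t^N$, where
\[
 N=i+i|l-r|+i(i-1)+2i(p-i)=i(l+r-i).
\]
Using this substitution in \eqref{eq:matrix}, and then Jensen's inequality, we get
\[
 1\ge t^N\,\E\, e^{-(t^2-1)|XM_1|^2/2}\ge t^Ne^{-(t^2-1)\E|XM_1|^2/2}.
\]
Thus $\E|XM_1|^2\ge2N\log t/(t^2-1)$, and $t\downarrow1$ gives the first part of \eqref{eq:two}.

For the second part we condition on $U$ and $M$. The vector $z=(\sigma_jWv_j)_{j\le i}$ is the image of $X$ under a linear map onto $(L^\perp)^i$, a space of dimension $N'=i(n-k)$, and $|z|=|WM_1|$. Its density is proportional to $g(z)e^{-|z|^2/2}$, where $g$ is a marginal of the even log-concave function
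\[
 X\mapsto\mathbf 1_{K_U}(X)\,e^{-(|YM|^2+|WM_2|^2)/2}.
\]
By Pr\'ekopa's theorem $g$ is even and log-concave, hence non-increasing along rays from the origin. It is positive near the origin and has bounded support. The function $\gamma(t)=(t^2-N')t^{N'-1}e^{-t^2/2}$ has integral zero over $(0,\infty)$. So for each unit vector $u$,
\[
 \int_0^\infty g(tu)\gamma(t)\dd t=\int_0^\infty\bigl(g(tu)-g(\sqrt{N'}u)\bigr)\gamma(t)\dd t<0 .
\]
Integration over $u$ shows that the conditional expectation of $|z|^2$ is less than $N'$.
\end{proof}

\section{Proof of necessity in Theorems \ref{thm:main} and \ref{thm:centro}}

We keep $K\in\Ken$, the subspace $L$ and the notation of Section 3.

\begin{proof}[Necessity in Theorem \ref{thm:main}]
Here $q=n$ and $l=m$. Inequality \eqref{eq:scc} already follows from Lemma \ref{lem:var}(ii), Lemma \ref{lem:compare} and \eqref{eq:grinberg}. In order to treat equality as well, we keep track of the deficit.

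By the Brunn-Minkowski inequality, $\phi_U(Y)=\vol_{m(n-k)}(K_U(Y))$ is even and log-concave, so it is largest at $0$. In the interior of $P_U$ it is positive and continuous, and
\[
 \phi_U(sY)\ge\phi_U(Y)^s\phi_U(0)^{1-s}\ge\phi_U(Y)\Bigl(1+(1-s)\log\frac{\phi_U(0)}{\phi_U(Y)}\Bigr).
\]
Together with \eqref{eq:inclusion} and Lemma \ref{lem:matrix}, this gives $\Psi(K[s])\ge s^{km}(\Psi(K)+(1-s)\Delta)$, where
\[
 \Delta=c\int_{\St(n,m)}\int_{P_U}\phi_U(Y)\log\frac{\phi_U(0)}{\phi_U(Y)}\dd Y\dd U\ge0 .
\]
By Lemma \ref{lem:var}(ii),
\[
 n\,\dA(K,S^{n-1}\cap L)\le km\Psi(K)-\Delta=k\,\dA(K,S^{n-1})-\Delta ,
\]
which implies \eqref{eq:scc}.

Suppose that equality holds in \eqref{eq:scc}. Then $\Delta=0$, so $\phi_U$ is constant in the interior of $P_U$ for almost all $U$. Consider those $U$ for which $u_1,\dots,u_m$ are linearly independent and $u_{m+1},\dots,u_n$ are interior points of $\conv\{\pm u_1,\dots,\pm u_m\}$. They form an open subset of $\St(n,m)$. It is not empty, as it contains every $U$ with $u_{m+1}=\dots=u_n=0$. So we may fix such a $U$ for which $\phi_U$ is constant.

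For this $U$ the conditions $Xu_i\in K$ with $i>m$ are redundant. Thus the linear isomorphism $X\mapsto(Xu_1,\dots,Xu_m)$ maps $K_U$ onto $K^m$ and $P_U$ onto $(K|L)^m$. Writing $K(y)=\{w\in L^\perp:y+w\in K\}$, we see that $\phi_U(Y)$ is proportional to $\prod_{i\le m}\vol_{n-k}(K(Yu_i))$. Consequently,
\[
 \vol_{n-k}(K(y))=\vol_{n-k}(K(0))
\]
for all $y$ in the relative interior of $K|L$. Since $K(0)\supseteq\frac12K(y)+\frac12(-K(y))$, the equality case of the Brunn-Minkowski inequality gives $K(y)=K(0)+\Lambda(y)$ for some $\Lambda(y)\in L^\perp$. A compact set cannot contain a non-trivial translate of itself, so the convexity of $K$ forces $\Lambda$ to be affine. As $\Lambda(0)=0$, it is linear. Taking closures,
\[
 K=D+K(0),\qquad D=\{y+\Lambda(y):y\in K|L\}.
\]
The subspace $L'=(\lin D)^\perp$ is a complement of $L$, and each boundary point of this direct sum has an outer normal in $L\cup L'$. Hence $\alpha_K(u)\in L\cup L'$ for almost all $u$, and $\dA(K,\cdot)$ is concentrated on $L\cup L'$.
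\end{proof}

\begin{proof}[Necessity in Theorem \ref{thm:centro}]
Let $q<n$ be an integer. By Lemmas \ref{lem:compare} and \ref{lem:matrix},
\[
 \frac{\Psi(K[s])}{\Psi(K)}\ge\frac{\Psi(T_sK)}{\Psi(K)}=s^{kl}\,\E\, e^{(1-s^2)|YM|^2/2}\ge s^{kl}\Bigl(1+\frac{1-s^2}2\,\E|YM|^2\Bigr).
\]
So Lemmas \ref{lem:var}(ii) and \ref{lem:energy} give, for all integers $0\le i\le\min\{l,r\}$,
\begin{equation}\label{eq:almost}
 mq\,\frac{\dA(K,S^{n-1}\cap L)}{\dA(K,S^{n-1})}\le kl-\E|YM|^2<kl-i(d-i).
\end{equation}
Let $j$ attain the minimum in \eqref{eq:beta}. If $q\ge m$, put $i_0=j$; then $i_0\le l$ and $d-i_0\le r$. If $q<m$, put $i_0=k-j$; then $i_0\le r$ and $d-i_0\le l$. In both cases $i_0\ge0$ and
\[
 \beta_k=kl-i_0(d-i_0).
\]
If $d\ge i_0$, we obtain \eqref{eq:mass} from \eqref{eq:almost} with $i=\min\{i_0,d-i_0\}$. Otherwise $\beta_k\ge kl$, and we take $i=0$.
\end{proof}

\begin{remark}\label{rem:box}
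There are restrictions on the mass of subspaces also without symmetry. Let $K\in\Kon$, and let $\dA_{m,n}(K,\cdot)$ be concentrated on the coordinate directions $\pm e_1,\dots,\pm e_n$. Then so is the surface area measure of $K$, and $K$ is a box. For $L=\lin\{e_1\}$ we get $K[s]=T_sK$. By \eqref{eq:grinberg} and Lemma \ref{lem:var}(ii), the pair $\pm e_1$ carries exactly $1/n$ of the total mass. Hence, contrary to the assertion in \cite{JZ}, a measure which is not concentrated on a closed hemisphere need not be an affine dual curvature measure of a body in $\Kon$.
\end{remark}

\section{Proof of sufficiency in Theorems \ref{thm:main} and \ref{thm:centro}}

We follow the variational method of \cite{BLYZ,HLYZ}. By John's theorem, a symmetric convex body $D\subset\R^N$ satisfies $E\subseteq D\subseteq\sqrt NE$, where $E$ is its inscribed ellipsoid of maximal volume. The semiaxes $a_1\le\dots\le a_N$ of $E$ will be called the \emph{axes} of $D$. The first lemma is a form of the entropy estimate in \cite{BLYZ,BLYZZ}.

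\begin{lemma}\label{lem:entropy}
Let $\mu$ be a probability measure on $S^{N-1}$, and let $\theta_0,\dots,\theta_N$ be reals with $\theta_0=0$, $\theta_N=1$ and $\mu(S^{N-1}\cap L)<\theta_{\dim L}$ for all proper subspaces $L$. Then there are $\varepsilon,C>0$ such that every symmetric convex body $D\subset\R^N$ with axes $a_1\le\dots\le a_N$ satisfies
\[
 \int\log h_D\dd\mu\ge\sum_{k=1}^N(\theta_k-\theta_{k-1})\log a_k+\varepsilon\log\frac{a_N}{a_1}-C .
\]
\end{lemma}

\begin{proof}
There is $\varepsilon\in(0,1)$ with $\mu\{v:\operatorname{dist}(v,L)\le\varepsilon\}\le\theta_{\dim L}-\varepsilon$ for all proper $L$. Otherwise a limit of subspaces violating this for $\varepsilon\to0$ would violate the hypothesis.

Let $e_1,\dots,e_N$ be orthonormal directions of the axes. For $v\in S^{N-1}$, let $i(v)$ be the largest index $i$ with $|\langle v,e_i\rangle|\ge\varepsilon/\sqrt N$. Then $h_D(v)\ge\varepsilon a_{i(v)}/\sqrt N$. If $i(v)\le k$, then $v$ is within distance $\varepsilon$ of $\lin\{e_1,\dots,e_k\}$. Therefore
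\begin{align*}
 \int\log a_{i(v)}\dd\mu(v)&=\log a_N-\sum_{k=1}^{N-1}\mu\{v:i(v)\le k\}\log\frac{a_{k+1}}{a_k}\\
 &\ge\log a_N-\sum_{k=1}^{N-1}(\theta_k-\varepsilon)\log\frac{a_{k+1}}{a_k},
\end{align*}
and summation by parts completes the proof.
\end{proof}

The numbers $\beta_k$ now appear a second time, as the growth exponents of $\Psi$.

\begin{lemma}\label{lem:growth}
Let $q>0$. There is $C>0$ such that every $K\in\Ken$ with axes $a_1\le\dots\le a_n$ satisfies
\[
 \Psi(K)\le C\Bigl(1+\log\frac{a_n}{a_1}\Bigr)^{C}\prod_{k=1}^na_k^{\beta_k-\beta_{k-1}} .
\]
\end{lemma}

\begin{proof}
By monotonicity, homogeneity and rotation invariance, we may assume that $K=e^{-H}B_n$, where $H$ is diagonal with entries $H_k=-\log a_k$ and trace zero. Let $\Delta_k$ denote the $k$th leading principal minor, $\Delta_0=1$, and let $\delta_k=(n+1-2k)/2$. For $\nu\in\R^n$, consider the spherical function of $\mathrm{SL}(n,\R)$,
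\[
 \varphi_\nu(H)=\int_{\mathrm{SO}(n)}\prod_{k=1}^n\Bigl(\frac{\Delta_k}{\Delta_{k-1}}(O^{\mathsf T}e^{2H}O)\Bigr)^{(\nu_k-\delta_k)/2}\dd O .
\]
We use two classical results of Harish-Chandra (see \cite[Chapter VII]{Knapp}, in particular Proposition 7.15). First, $\varphi_\nu$ does not change if the entries of $\nu$ are permuted. Second, if $\nu^+$ is the decreasing rearrangement of $\nu$ and $H_1\ge\dots\ge H_n$, then
\begin{equation}\label{eq:HC}
 \varphi_{\nu^+}(H)\le C(1+|H|)^C\exp\sum_{k=1}^n(\nu_k^+-\delta_k)H_k .
\end{equation}

If $\xi$ is spanned by the first $m$ columns of $O$, then
\[
 \vol_m(K\cap\xi)=\vol_m(B_m)\,\Delta_m(O^{\mathsf T}e^{2H}O)^{-1/2}.
\]
Hence $\Psi(K)=c\,\varphi_\nu(H)$, where $\nu_k=\delta_k-q$ for $k\le m$ and $\nu_k=\delta_k$ for $k>m$. Both blocks of $\nu$ are decreasing. So its $k$ largest entries are $\nu_1,\dots,\nu_j$ and $\nu_{m+1},\dots,\nu_{m+k-j}$ for some $j$ in the range of \eqref{eq:beta}. For any $j$ in that range, these entries add up to
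\[
 \delta_1+\dots+\delta_k-qj-(k-j)(m-j).
\]
Maximizing over $j$ gives $\sum_{i\le k}(\nu_i^+-\delta_i)=-\beta_k$. Since $|H|\le\sqrt n\log(a_n/a_1)$, the claim follows from \eqref{eq:HC}.
\end{proof}

\begin{proof}[Sufficiency in Theorems \ref{thm:main} and \ref{thm:centro}]
By homogeneity we may assume $\mu(S^{n-1})=1$. The functional
\[
 J(K)=\frac1{mq}\log\Psi(K)-\int\log h_K\dd\mu
\]
is continuous and dilation invariant on $\Ken$. We first find a maximizer of $J$ in a suitable class $\mathcal C\subseteq\Ken$.

In the case of Theorem \ref{thm:centro}, let $\mathcal C=\Ken$ and $\Omega=S^{n-1}$. Lemma \ref{lem:entropy} with $\theta_k=\beta_k/(mq)$ and Lemma \ref{lem:growth} give
\[
 J(K)\le C+C\log\Bigl(1+\log\frac{a_n}{a_1}\Bigr)-\varepsilon\log\frac{a_n}{a_1}.
\]
Along a maximizing sequence normalized by $a_n=1$, the axis $a_1$ thus stays away from zero. Blaschke's selection theorem provides a maximizer.

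In the case of Theorem \ref{thm:main}, choose a decomposition $\R^n=L_1\oplus\dots\oplus L_p$ into non-zero subspaces, with $p\ge1$ maximal, such that $\mu$ is concentrated on $\Omega=S^{n-1}\cap\bigcup_iL_i$. Let $n_i=\dim L_i$. The masses of the $L_i$ add up to $1$, so by \eqref{eq:scc} they equal $n_i/n$. Let $\mu_i$ be the restriction of $\mu$ to $L_i$, normalized to a probability measure. It satisfies \eqref{eq:scc} strictly within $L_i$. Indeed, equality for a proper subspace $L$ of $L_i$ would mean equality for $\mu$ and $L$. The resulting complement $L'$ would then refine the decomposition through $L_i=L\oplus(L'\cap L_i)$.

Let $\mathcal C$ consist of the bodies
\[
 K=\bigcap_{i=1}^p(D_i+L_i^\perp),
\]
where $D_i$ is a symmetric convex body in $L_i$. The linear isomorphism $x\mapsto(x|L_1,\dots,x|L_p)$ maps $K$ onto $D_1\times\dots\times D_p$. Hence $h_K=h_{D_i}$ on $L_i$, and $\vol(K)=c\prod_i\vol_{n_i}(D_i)$. Replacing $D_i$ by $tD_i$ changes $K$ by a linear map of determinant $t^{n_i}$, and by \eqref{eq:grinberg} this does not affect $J$. Moreover, \eqref{eq:grinberg} and John's theorem imply $\Psi(K)\le C\vol(K)^m$. Lemma \ref{lem:entropy}, applied in $L_i$ with $\theta_k=k/n_i$, now yields
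\[
 J(K)\le C+\sum_{i=1}^p\frac{n_i}n\Bigl(\frac{\log\vol_{n_i}(D_i)}{n_i}-\int\log h_{D_i}\dd\mu_i\Bigr)\le C'-c\sum_{i=1}^p\log\kappa_i ,
\]
where $\kappa_i\ge1$ is the ratio of the largest to the smallest axis of $D_i$. We normalize the largest axis of each $D_i$ to be $1$ and obtain a maximizer in $\mathcal C$ as before.

In either case let $K$ be the maximizer, let $f$ be even and continuous, and let $K_t$ be as in Lemma \ref{lem:var}(i). Then $K_0=K$, $K_t\in\mathcal C$, and $h_{K_t}\le h_Ke^{tf}$ on $\Omega$. Therefore
\[
 \frac1{mq}\log\Psi(K_t)-\int(\log h_K+tf)\dd\mu\le J(K_t)\le J(K),
\]
with equality at $t=0$. Differentiating the left hand side there, we find
\[
 \int f\dd\dA(K,\cdot)=m\Psi(K)\int f\dd\mu .
\]
Both measures are even, so $\dA(K,\cdot)=m\Psi(K)\,\mu$. A suitable dilate of $K$ is the required body.
\end{proof}

\section{Proof of Theorem \ref{thm:unique}}

The following inequality was conjectured in \cite{BLYZ12} and proved in \cite{OpenAI}. The equality cases are those of \cite[Theorem 1.1]{LSX}.

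\begin{theorem}[\cite{OpenAI,LSX}]\label{thm:logBM}
For symmetric convex bodies $K_0,K_1\subset\R^N$, $N\ge2$, and $0<\lambda<1$, one has $\vol(K_\lambda)\ge\vol(K_0)^{1-\lambda}\vol(K_1)^\lambda$. Equality holds if and only if $K_0,K_1$ have dilated direct summands.
\end{theorem}

Liu, Lu and Sun \cite{LLS} have obtained such inequalities for several translation invariant functionals, including chord integrals. For $\Psi=\Psi_{n-1,n}$, the point is that $n$ generic vectors in a hyperplane satisfy only one linear relation, whose coefficients can be absorbed into dilations of $K$.

For $K\in\Ken$ and $\tau\in\R^{n-1}$, let $\sigma(\tau)=\tau_1+\dots+\tau_{n-1}$ and
\begin{align*}
 Q(K,\tau)&=\{(x_1,\dots,x_{n-1}):x_i\in e^{\tau_i}K\text{ for all }i,\ x_1+\dots+x_{n-1}\in K\},\\
 F_K(\tau)&=e^{-(n-1)\sigma(\tau)}\,\vol(Q(K,\tau)).
\end{align*}
Identify $K^{n-1}$ with a set of $n\times(n-1)$ matrices $X$. If $X$ has rank $n-1$, then $\vol_{n-1}\{b:Xb\in K\}=\vol_{n-1}(K\cap X\R^{n-1})\det(X^{\mathsf T}X)^{-1/2}$. So \eqref{eq:BP} gives the first equality in
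\begin{equation}\label{eq:torus}
 \Psi(K)=c\int_{K^{n-1}}\vol_{n-1}\{b\in\R^{n-1}:Xb\in K\}\dd X=2^{n-1}c\int_{\R^{n-1}}F_K(\tau)\dd\tau .
\end{equation}
For the second, integrate over $X$ first, take $x_i$ to be $b_i$ times the $i$th column of $X$, and put $|b_i|=e^{\tau_i}$.

Let $\tau''=(1-\lambda)\tau+\lambda\tau'$. Testing with the linear functionals $\langle x_i,v\rangle$ and $\langle x_1+\dots+x_{n-1},v\rangle$ shows that the logarithmic combination of $Q(K_0,\tau)$ and $Q(K_1,\tau')$ is contained in $Q(K_\lambda,\tau'')$. Theorem \ref{thm:logBM} in dimension $n(n-1)$ thus gives
\[
 F_{K_\lambda}(\tau'')\ge F_{K_0}(\tau)^{1-\lambda}F_{K_1}(\tau')^\lambda .
\]
Now \eqref{eq:logI} follows from \eqref{eq:torus} and the Pr\'ekopa-Leindler inequality.

Suppose that equality holds in \eqref{eq:logI}. After dilating $K_1$, the three functions have the same integral. By Dubuc's characterization of equality in the Pr\'ekopa-Leindler inequality \cite{Dubuc}, there is $z\in\R^{n-1}$ with
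\[
 F_{K_0}(\tau)=F_{K_\lambda}(\tau+\lambda z)=F_{K_1}(\tau+z)\qquad\text{for almost all }\tau .
\]
If $\sum_ie^{\tau_i}\le1$, the last condition defining $Q(K,\tau)$ is redundant, and $F_K(\tau)=e^{\sigma(\tau)}\vol(K)^{n-1}$. Taking all $\tau_i$ sufficiently negative, we get
\[
 \vol(K_0)^{n-1}=e^{\lambda\sigma(z)}\vol(K_\lambda)^{n-1}=e^{\sigma(z)}\vol(K_1)^{n-1}.
\]
Hence $K_0,K_1$ give equality in Theorem \ref{thm:logBM} and have dilated direct summands.

Next suppose that $\dA(K_0,\cdot)=\dA(K_1,\cdot)$. The function $\psi(\lambda)=\log\Psi(K_\lambda)$ is concave on $[0,1]$. This follows from \eqref{eq:logI}, because the logarithmic combination of $K_\lambda$ and $K_{\lambda'}$ with parameter $t$ lies in $K_{(1-t)\lambda+t\lambda'}$. The total masses give $\Psi(K_0)=\Psi(K_1)$, and then Lemma \ref{lem:var}(i) with $f=\log(h_{K_1}/h_{K_0})$ gives $\psi'(0)=\psi'(1)$. So $\psi$ is constant, and $K_0,K_1$ have dilated direct summands. In particular $K_1$ is a linear image of $K_0$, and the volumes agree by \eqref{eq:grinberg}.

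For the two converse statements, let $K_0=\sum_iD_i$ and $K_1=\sum_ic_iD_i$. Let $T^\lambda$ be the linear map acting on $\lin D_i$ as multiplication by $c_i^\lambda$, and write $T=T^1$. Put $L_i=(\sum_{j\ne i}\lin D_j)^\perp$ and $\Omega=S^{n-1}\cap\bigcup_iL_i$. Each body $T^\lambda K_0$ is the intersection of its supporting half-spaces with normals in $\Omega$, and its support function on $L_i$ is $c_i^\lambda h_{K_0}$. Thus $K_\lambda\subseteq T^\lambda K_0$, and \eqref{eq:grinberg} gives equality in \eqref{eq:logI}.

If in addition the volumes agree, then $\det T=1$. For every continuous $f$, the map $T$ carries the family of Lemma \ref{lem:var}(i) built from $K_0$, $\Omega$ and $f$ onto the one built from $K_1$, $\Omega$ and $f$. By \eqref{eq:grinberg} and that lemma, $f$ has the same integral with respect to $\dA(K_0,\cdot)$ and $\dA(K_1,\cdot)$, so the two measures coincide. \qed

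\end{document}
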